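\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Concavity via avoidance]{Concavity of the arrival time via the avoidance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bourni and Langford that the arrival time of a convex hypersurface moving by a power of an inverse-concave speed is power concave. Three copies of the flow are run at different constant rates, and H\"older's inequality prevents a Minkowski combination of two of them from touching the third. The equation is never differentiated, and neither a boundary analysis nor a matrix optimization is needed. The differential Harnack inequalities of Hamilton and Andrews follow.
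\end{abstract}

\maketitle

\section{An avoidance principle}\label{sec:avoidance}

The purpose of this note is to derive the concavity theorem of Bourni and Langford \cite[Theorem 3.1]{BL}, stated below as Theorem \ref{thm:main}, from a first-contact argument. Following Andrews \cite{Andrews}, we describe a convex flow by its support function. Following Borell's treatment of linear diffusions \cite{Borell}, we combine solutions which run at different rates. The next theorem contains the whole mechanism.

Throughout, $n\geq1$, $\alpha>0$ and $\beta:=1+\alpha$. The weights $\lambda_1,\lambda_2>0$ satisfy $\lambda_1+\lambda_2=1$, and sums run over $i=1,2$. For $\xi\in S^n$, let $\Gamma_\xi$ be the cone of positive definite symmetric endomorphisms of $\xi^\perp=T_\xi S^n$. For a function $h$ on the round sphere $S^n$, put $r[h]:=\overline\nabla{}^2h+hI$.

\begin{theorem}\label{thm:avoidance}
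For each $\xi\in S^n$, let $g(\xi,\cdot):\Gamma_\xi\to(0,\infty)$ be non-decreasing and concave. If $h\in C^2(S^n\times(0,T))$ satisfies $r[h]>0$ and
\begin{equation}\label{eq:support flow}
\partial_th=-g(\xi,r[h])^{-\alpha},
\end{equation}
then $a\mapsto h(\xi,a^\beta)$ is concave on $(0,T^{1/\beta})$ for every $\xi\in S^n$.
\end{theorem}

\begin{proof}
Fix $a_1,a_2\in(0,T^{1/\beta})$ and $0<c<\sum\lambda_ia_i$. For small $\eps>0$, the function
\[
\psi(\xi,s):=h(\xi,\eps+c^\beta s)-\sum\lambda_i\,h(\xi,2\eps+a_i^\beta s)
\]
is defined on $S^n\times[0,1]$. It is positive at $s=0$, because $\partial_th<0$. It suffices to show that it stays positive, for we can then put $s=1$ and let $\eps\to0$ and $c\to\sum\lambda_ia_i$.

Otherwise, at a zero of $\psi$ with least $s$, we have $r[\psi]\geq0$ and $\partial_s\psi\leq0$. Let $g_0,g_1,g_2$ be the values of $g(\xi,r[h])$ at the three corresponding times. Since $r$ is linear and $g$ is non-decreasing and concave, the first inequality gives
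\[
\sum\lambda_ig_i\leq g_0\,.
\]
By \eqref{eq:support flow}, the second reads
\[
\sum\lambda_ia_i^\beta g_i^{-\alpha}\leq c^\beta g_0^{-\alpha}\,.
\]
H\"older's inequality now yields
\[
\sum\lambda_ia_i\leq\Big(\sum\lambda_ia_i^\beta g_i^{-\alpha}\Big)^{1/\beta}\Big(\sum\lambda_ig_i\Big)^{\alpha/\beta}\leq c\,,
\]
contrary to the choice of $c$.
\end{proof}

\begin{remark}
Borell \cite{Borell} compares three diffusions with coefficients $\sigma_1^2$, $\sigma_2^2$ and $(\sum\lambda_i\sigma_i)^2$, which is the choice of rates above when $\alpha=1$. Ishige and Salani \cite{IS} and Ishige, Liu and Salani \cite{ILS} prove power concavity for Cauchy--Dirichlet problems by showing that Minkowski combinations, taken in space and in a power of time, are subsolutions. The contribution here is the observation that, for the support function of a curvature flow, this circle of ideas reduces to the few lines above.
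\end{remark}

Theorem \ref{thm:main} is Theorem \ref{thm:avoidance} rewritten in terms of the arrival time, as we check in Section \ref{sec:nonlinear}. Before that, we show what the argument looks like for mean curvature flow. This also recovers \cite[Theorem 2.1]{BL}, in which the level sets are not assumed convex. Of Section \ref{sec:MCF}, the proof of Theorem \ref{thm:main} uses only the notation \eqref{eq:notation}.

\section{Mean curvature flow}\label{sec:MCF}

A function $u$ on an open subset of $\R^{n+1}$ is the \emph{arrival time} of its level sets $\M_t:=\{u=t\}$. Where $u$ is twice differentiable and $Du\neq0$, the region bounded by $\M_t$, its outward normal, its second fundamental form and its inward speed are
\begin{equation}\label{eq:notation}
K_t:=\{u\geq t\},\quad \nu=-\frac{Du}{|Du|},\quad A=-\frac{D^2u|_{\nu^\perp}}{|Du|},\quad F=\frac1{|Du|}.
\end{equation}
Mean curvature flow is thus the equation $|Du|H=1$, where $H:=\tr A$.

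The link with Harnack inequalities, pointed out in \cite{BL}, is the same for every speed. Let $u$ be smooth, let $V$ be tangent to $\M_t$, and put $W:=V-F\nu$. With $\partial_t$ denoting the derivative along the normal motion,
\[
Du\cdot W=1,\qquad D_WF=\partial_tF+\nabla_VF,\qquad D_W\nu=\nabla F+A(V).
\]
Differentiating $Du=-\nu/F$ along $W$ therefore gives
\[
-F\,D^2u(W,W)=\partial_tF+2\nabla_VF+A(V,V).
\]
Local concavity of $(u-t_0)^{1/\beta}$ means that $D^2u\leq\frac{\alpha}{\beta(u-t_0)}Du\otimes Du$. As the multiples of the vectors $W$ are dense, it is equivalent to
\begin{equation}\label{eq:Harnack}
\partial_tF+2\nabla_VF+A(V,V)+\frac{\alpha F}{(1+\alpha)(t-t_0)}\geq0\quad\text{for all }V.
\end{equation}
Likewise, local concavity of $u$ is equivalent to
\begin{equation}\label{eq:Harnack ancient}
\partial_tF+2\nabla_VF+A(V,V)\geq0\quad\text{for all }V.
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem 2.1]{BL}}]\label{thm:MCF}
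Let $\Omega\subset\R^{n+1}$ be open and convex, and let $p\in\Omega$. Suppose that $u\in C^0(\Omega)$ is twice differentiable in $\Omega\setminus\{p\}$, with $Du\neq0$ and $|Du|H=1$ there.
\begin{enumerate}
\item[(i)] If $\Omega$ is bounded and $u$ extends continuously to $\overline\Omega$ with constant boundary value $u_0$, then $\sqrt{2(u-u_0)}$ is concave.
\item[(ii)] If $K_t$ is compact and convex for every $t\in\R$, then $u$ is concave.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $u_0=0$. If $\min u<t<0$, let $x$ be a point of $\{u\leq t\}$ farthest from $p$. Then $x$ minimizes $u$ on the hyperplane through $x$ normal to $x-p$, so $H(x)\leq0$, which is impossible. Thus $u\geq0$. An interior extremum can only occur at $p$, so $0<u<T:=u(p)$ in $\Omega\setminus\{p\}$.

Suppose that $c:=u(\sum\lambda_iy_i)^{1/2}<\sum\lambda_iu(y_i)^{1/2}$ for some $y_1,y_2\in\Omega$. Choose positive $a_1,a_2,\eps$ with $\eps+a_i^2<u(y_i)$ and $c<a:=\sum\lambda_ia_i$. The sets
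\[
L_s:=\sum\lambda_iK_{\eps+a_i^2s}\subset\Omega,\qquad 0\leq s\leq1,
\]
are compact and decrease with $s$. The inequality $\min_{L_s}u>c^2s$ holds at $s=0$ and fails at $s=1$. By compactness it fails at a first $s>0$, where it becomes an equality. Let the minimum be attained at $x_0=\sum\lambda_ix_i$, with $x_i\in K_{\eps+a_i^2s}$. Since $u(x_0)\leq c^2<T$, we have $Du(x_0)\neq0$. Minimality then forces each $x_i$ to lie on the regular level set $\M_{\eps+a_i^2s}$, with outward normal $\xi:=\nu(x_0)$. Write $A_j$ and $H_j$ for the curvatures at $x_j$.

Given $e\perp\xi$, the level set through $x_i$ contains points
\[
x_i+\theta a_ie-\big(\tfrac12\theta^2a_i^2A_i(e,e)+o(\theta^2)\big)\xi\qquad(\theta\to0).
\]
Their combination lies in $L_s$, where $u\geq u(x_0)$. Taylor expansion at $x_0$ gives $a^2A_0(e,e)\leq\sum\lambda_ia_i^2A_i(e,e)$, and so
\[
a^2H_0\leq\sum\lambda_ia_i^2H_i\,.
\]
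Next, as $\theta\downarrow0$, the set $K_{\eps+a_i^2(s-\theta)}$ contains points $x_i+(\theta a_i^2H_i+o(\theta))\xi$. Their combination lies in $L_{s-\theta}$, where $u>c^2(s-\theta)$. Since $Du(x_0)=-\xi/H_0$, this gives
\[
\sum\lambda_ia_i^2H_i\leq c^2H_0\,.
\]
Hence $a\leq c$, a contradiction.

(ii) For large $R$, part (i) shows that $2R(\sqrt{1+u/R}-1)$ is concave on $\{u>-R\}$. Let $R\to\infty$.
\end{proof}

\begin{corollary}[Hamilton \cite{Hamilton}]\label{cor:MCF}
A smooth mean curvature flow $\{\M_t\}_{t\in[t_0,T)}$ of closed, strictly convex hypersurfaces which shrinks to a point satisfies \eqref{eq:Harnack} for $t>t_0$, with $F=H$ and $\alpha=1$. If the flow is ancient, it satisfies \eqref{eq:Harnack ancient}.
\end{corollary}

\begin{proof}
The arrival time is continuous, and it is smooth with $Du\neq0$ away from the final point $p$. So Theorem \ref{thm:MCF} applies.
\end{proof}

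\begin{remark}
As explained in \cite{BL}, Theorem \ref{thm:MCF} goes back to Trudinger and to Evans and Spruck \cite[Theorem 7.6]{ES}. Displacing two points by different multiples of one vector is a device familiar from Kennington's concavity principle \cite{Kennington}. Rescaled copies of a single flow also appear in the work of Helmensdorfer and Topping \cite{HT}, who obtain Hamilton's inequality by flowing convex cones in $\R^{n+2}$ and passing to a level set limit.
\end{remark}

\section{Flows by inverse-concave speeds}\label{sec:nonlinear}

Now let the speed be $F=f(\nu,A)^\alpha$, where $f(\xi,\cdot):\Gamma_\xi\to(0,\infty)$ is non-decreasing for each $\xi\in S^n$. This includes the $\mathrm{SO}(n)$-invariant functions of positive definite matrices used in \cite{BL}. The dual function
\[
f_*(\xi,r):=1/f(\xi,r^{-1})
\]
is also positive and non-decreasing in $r$, and $f$ is called \emph{inverse-concave} if each $f_*(\xi,\cdot)$ is concave. We assume no homogeneity or differentiability of $f$, and nothing about its dependence on $\xi$. As in \cite{BL}, the condition $A>0$ is part of the equation, since $f$ is defined only there.

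\begin{theorem}[cf.\ {\cite[Theorem 3.1]{BL}}]\label{thm:main}
Let $\Omega\subset\R^{n+1}$ be open and convex, let $p\in\Omega$, and let $f$ be non-decreasing and inverse-concave. Suppose that $u\in C^0(\Omega)\cap C^2(\Omega\setminus\{p\})$ satisfies
\[
Du\neq0,\quad A>0\quad\text{and}\quad|Du|\,f(\nu,A)^\alpha=1\quad\text{in }\Omega\setminus\{p\}.
\]
\begin{enumerate}
\item[(i)] If $\Omega$ is bounded and $u$ extends continuously to $\overline\Omega$ with constant boundary value $u_0$, then $w:=((1+\alpha)(u-u_0))^{\frac1{1+\alpha}}$ is concave.
\item[(ii)] If $K_t$ is compact for every $t\in\R$, then $u$ is concave.\footnote{This is the case ``$u_0=-\infty$ with bounded level sets'' of \cite{BL}. In that case $K_t$ is a closed proper subset of $\R^{n+1}$ with bounded boundary. It is convex by the first paragraph of the proof, and hence compact.}
\end{enumerate}
\end{theorem}

\begin{proof}
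On a segment in $\Omega\setminus\{p\}$, the function $u$ has no interior minimum: the direction $e$ of the segment would be tangent to the level set there, and $D^2u(e,e)=-|Du|A(e,e)<0$. Every segment in $\Omega$ is a limit of such segments, so each $K_t$ is convex.

(i) Take $u_0=0$. The same observation, applied to chords of $\Omega$, shows that $u>0$ in $\Omega\setminus\{p\}$. So $u$ attains its maximum $T$ at $p$ alone.

We recall the standard formulae for the support function
\[
h(\xi,t):=\max_{x\in K_t}x\cdot\xi,\qquad(\xi,t)\in S^n\times(0,T).
\]
The Gauss map of a convex body with $C^2$ boundary and $A>0$ is a $C^1$ diffeomorphism onto $S^n$ \cite[\S2.5]{Schneider}. Since $Du\neq0$, the map $(\nu,u):\Omega\setminus\{p\}\to S^n\times(0,T)$ therefore has a $C^1$ inverse $X$, and $h=X\cdot\xi$. Differentiating this identity and $u(X)=t$, we get
\[
\overline\nabla h=X-h\xi\qquad\text{and}\qquad\partial_th=-1/|Du(X)|.
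\]
Hence $h\in C^2$ and $r[h]=d_\xi X=A^{-1}$. So $h$ solves \eqref{eq:support flow} with $g=f_*$.

Given $x_1,x_2\in\Omega\setminus\{p\}$, put $a_i:=u(x_i)^{1/\beta}$ and $a:=\sum\lambda_ia_i$. By Theorem \ref{thm:avoidance},
\[
\xi\cdot\sum\lambda_ix_i\leq\sum\lambda_i\,h(\xi,a_i^\beta)\leq h(\xi,a^\beta)\quad\text{for all }\xi\in S^n.
\]
Thus $\sum\lambda_ix_i$ lies in the convex body $K_{a^\beta}$, which says that
\[
u\Big(\sum\lambda_ix_i\Big)^{1/\beta}\geq\sum\lambda_i\,u(x_i)^{1/\beta}.
\]
By continuity, this holds for all $x_1,x_2\in\overline\Omega$.

(ii) For large $R$, part (i) applies on the bounded convex set $\{u>-R\}$, so $\beta R\big((1+u/R)^{1/\beta}-1\big)$ is concave there. These functions converge to $u$ as $R\to\infty$.
\end{proof}

\begin{corollary}[Andrews \cite{Andrews}; cf.\ {\cite[Corollary 3.2]{BL}}]\label{cor:main}
Let $f$ be non-decreasing and inverse-concave. Let $\{\M_t\}_{t\in[t_0,T)}$ be a smooth family of closed convex hypersurfaces with $A>0$ which moves with inward speed $F=f(\nu,A)^\alpha$ and shrinks to a point, and let $u$ be its arrival time. Then $(u-t_0)^{\frac1{1+\alpha}}$ is concave and \eqref{eq:Harnack} holds for $t>t_0$. If the flow is ancient, then $u$ is concave and \eqref{eq:Harnack ancient} holds.
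\end{corollary}

\begin{proof}
Argue as for Corollary \ref{cor:MCF}, using Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The proof in \cite{BL} minimizes Korevaar's concavity function \cite{Korevaar} for $w$. It must exclude boundary minima, using the vertical tangent planes of the graph of $w$, and treat the critical point separately. It then introduces two free endomorphisms into the second variation and optimizes them to compare the three tensors $A^{-1}$. In Theorem \ref{thm:avoidance}, all three times stay in a compact subinterval of $(0,T)$, so the boundary and the critical point are never met. The comparison of the tensors $A^{-1}$ is just the second derivative test $r[\psi]\geq0$. In particular, the smoothness of $\partial\Omega$ and the differentiability of $u$ at $\partial\Omega$ and at $p$, all assumed in \cite{BL}, are not needed.
\end{remark}

\begin{remark}
Since $\frac{d}{da}h(\xi,a^\beta)=-\beta a^\alpha F$, Theorem \ref{thm:avoidance} says that $t^{\alpha/(1+\alpha)}F$ is non-decreasing at each fixed normal, whether or not the flow shrinks to a point. This is Andrews' form of the Harnack inequality. His proof \cite{Andrews} differentiates \eqref{eq:support flow} twice in time, estimates the second derivatives of the speed function, and applies the maximum principle to the resulting evolution inequality for a Harnack quantity. The proof of Theorem \ref{thm:avoidance} only evaluates \eqref{eq:support flow} at three points.
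\end{remark}

\end{document}
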